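\documentclass[12pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Reals}{\mathbb R}
\newcommand{\Complexes}{\mathbb C}
\newcommand{\Quaternions}{\mathbb H}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Hil}{\mathit{Hil}}
\renewcommand{\L}{\mathsf L}
\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{^{\perp\perp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\title{Dagger categories of orthosets without comparability:\\ Hilbert spaces and Keller spaces}
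\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Paseka and Vetterlein have characterised the separable complex Hilbert spaces as a dagger category of orthosets of at most countable rank. One of their five hypotheses says that any two objects are comparable by a dagger monomorphism. It provides the orthonormal sequence needed for Sol\`er's Theorem.

We replace comparability by the mere existence of non-zero morphisms between non-zero objects, we admit arbitrary ranks, and we weaken two further hypotheses. If there is an object of infinite rank, two possibilities remain. Either the category is unitarily dagger equivalent to that of the real, complex, or quaternionic Hilbert spaces of dimension below some bound, or its objects arise from non-Archimedean spaces of Keller's kind and have at most countable rank. Comparability is thus redundant as soon as one object has uncountable rank. An example shows that it is not redundant in countable rank.
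\end{abstract}

\section{Introduction}

A reconstruction of the Hilbert space from simpler structures usually consists of two steps. Conditions on an ortholattice, an orthogonality relation, or a category lead first to an orthomodular space over some $\ast$-sfield. It then remains to identify this $\ast$-sfield as $\Reals$, $\Complexes$, or $\Quaternions$. The second step is no formality. H.~A.~Keller found an infinite-dimensional orthomodular space over a non-Archimedean field \cite{Kel}, and H.~Gross and U.-M.~K\"unzi described a large class of such spaces \cite{GrKu}. By M.~P.~Sol\`er's Theorem, the exceptions disappear in the presence of an infinite orthonormal sequence \cite{Sol,Hol}. Some hypothesis must therefore account for the unit vectors.

J.~Paseka and T.~Vetterlein have carried out this programme for dagger categories of orthosets \cite{PaVe1}. They consider orthosets of at most countable rank, one of which has infinite rank, and they impose five hypotheses. (H1) and (H2) concern the composition and the decomposition of objects, (H3') concerns the smallest non-zero objects, (H4) says that of any two objects one embeds into the other, and (H5) requires dagger automorphisms to have strict square roots. Their main theorem states that the category is then unitarily dagger equivalent to that of the separable complex Hilbert spaces. The unit vectors come from (H4), whereas (H5) serves only to exclude $\Reals$ and $\Quaternions$. Closely related are the purely categorical characterisations due to C.~Heunen and A.~Kornell \cite{HeKo}, S.~Lack and S.~Tobin \cite{LaTo}, and again Paseka and Vetterlein \cite{PaVe2}. All three postulate directed colimits of dagger monomorphisms, from which an orthonormal sequence can be built.

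The present paper determines what happens when no such sequence is supplied. Of (H4) we keep only the consequence that there is a non-zero morphism between any two non-zero objects. We drop the bound on the rank, we weaken (H3'), and we weaken (H5) to a condition on objects of rank $4$ that holds over all three classical $\ast$-sfields. Our main result, Theorem~\ref{thm:main}, says that exactly one of two cases occurs. In the first, the category is unitarily dagger equivalent to that of the Hilbert spaces over $\Reals$, $\Complexes$, or $\Quaternions$ of dimension below some bound, and (H5) singles out $\Complexes$. In the second, the scalars form a complete non-Archimedean $\ast$-sfield, the objects arise from spaces of Keller's kind, and all ranks are at most countable. The theorem of \cite{PaVe1} is a special case. Moreover, a single object of uncountable rank makes (H4) redundant (Corollary~\ref{cor:uncountable}). One might hope that infinite rank suffices, but we show that the second case occurs even under (H3') and (H5) (Theorem~\ref{thm:counterexample}).

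Our approach is as follows. Strict square roots force each plane to contain at most two isometry types of lines. Of two orthogonal vectors of different types, one therefore dominates the other: it passes its type on to their sum. Unless Sol\`er's Theorem applies, orthomodularity turns this relation into a complete non-Archimedean topology. That a restriction to two colours per projective line gives rise to valuations is a known phenomenon, see A.~W.~Hales and E.~G.~Straus \cite{HaSt} and R.~Ware's work on rigid elements \cite{War}. We derive directly what we need. Further borrowed ideas are indicated where they are used.

Sections~\ref{sec:orthosets}--\ref{sec:Keller} contain the preliminaries on orthosets, orthomodular spaces, and Keller spaces. In Section~\ref{sec:hypotheses} we state the hypotheses, and in Section~\ref{sec:functor} we represent the objects by orthomodular spaces. Section~\ref{sec:types} exploits the square roots and Section~\ref{sec:non-classical} analyses the non-classical case. The main theorem and the counterexample follow in Section~\ref{sec:main}.

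\section{Orthosets and dagger categories}
\label{sec:orthosets}

We adopt the terminology of \cite{PaVe1}, but we do not restrict the rank.

An \emph{orthoset} is a set $X$ with a symmetric relation $\perp$ and an element $0$ that is orthogonal to every element and is the only element orthogonal to itself. The remaining elements are called \emph{proper}. For $A\subseteq X$, let $A^\perp$ be the set of elements orthogonal to all of $A$. If $A=A\cc$, we call $A$ a \emph{subspace} and view it as an orthoset. The \emph{rank} of $X$ is the supremum of the cardinalities of sets of pairwise orthogonal proper elements. A \emph{singleton} is an orthoset of rank $1$, and $X$ is \emph{unital} if $\{z\}^\perp=\{0\}$ for some proper $z$. For instance, $\{x\}\cc$ is unital for each proper $x$. We call $X$ \emph{irreducible} if it is not the union of two non-zero subspaces $A$ and $A^\perp$. Identifying $x$ and $y$ whenever $\{x\}^\perp=\{y\}^\perp$, we get the orthoset $P(X)$. An \emph{orthoisomorphism} is a bijection that preserves and reflects $\perp$.

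A map $g\colon Y\to X$ is an \emph{adjoint} of $f\colon X\to Y$ if $f(x)\perp y$ is equivalent to $x\perp g(y)$. In this case $f(0)=0$, and $\ker f=\{x\colon f(x)=0\}$ equals $(\im g)^\perp$.

A \emph{dagger category} is a category with an involutive contravariant endofunctor $^*$ that fixes the objects. We call $f$ a \emph{dagger monomorphism} if $f^*f=\id$, and a \emph{dagger isomorphism} if also $ff^*=\id$. In the presence of a zero object, a \emph{dagger biproduct} $X\oplus Y$ is a coproduct whose coprojections are dagger monomorphisms with $\iota_Y^*\iota_X=0$. If all of these exist, parallel morphisms can be added. The hom-sets are then commutative monoids, composition and dagger are additive, $\iota_X\iota_X^*+\iota_Y\iota_Y^*=\id$, and the usual matrix calculus applies \cite[Section~6]{PaVe1}. A dagger functor is part of a \emph{unitary dagger equivalence} if and only if it is full, faithful, and surjective on objects up to dagger isomorphism \cite[Lemma~V.1]{Vic}.

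By a \emph{dagger category of orthosets} we mean a dagger category whose objects are orthosets, whose morphisms are maps, and in which $f^*$ is always an adjoint of $f$.

\section{Orthomodular spaces}
\label{sec:orthomodular}

A \emph{$\ast$-sfield} is a skew field $F$ with an involutive antiautomorphism. We write $\alpha^{-*}$ for $(\alpha^{-1})^*$. A \emph{Hermitian space} is a right linear space $H$ over $F$ with a biadditive form such that $(x\alpha,y\beta)=\alpha^*(x,y)\beta$ and $(y,x)=(x,y)^*$, and such that the \emph{length} $q(x)=(x,x)$ vanishes only for $x=0$. It is an orthoset, and the word ``subspace'' is used in this sense. Finite-dimensional linear subspaces are subspaces, and $\lin{\cdots}$ denotes the linear span. An \emph{orthogonal family} consists of pairwise orthogonal non-zero vectors. The \emph{component} of $x$ along $e\neq0$ is $e\,q(e)^{-1}(e,x)$. A linear map $T$ is \emph{adjointable} if there is a $T^*$ with $(Tx,y)=(x,T^*y)$ for all $x,y$. An \emph{isometry} is an adjointable $T$ with $T^*T=\id$, and a \emph{projection} is a self-adjoint idempotent.

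We call $H$ \emph{orthomodular} if $H=S+S^\perp$ for every subspace $S$. Each subspace $S$ is then the image of a unique projection $P_S$, and the sum of two orthogonal subspaces is a subspace. Moreover, $S$ is orthomodular, its subspaces being those of $H$ that lie in $S$.

We use Sol\`er's Theorem in the following form \cite{Sol}, \cite[Theorem~1.3 and the subsequent remarks]{Hol}.

\begin{theorem}\label{thm:Soler}
Let $H$ be an orthomodular space over $F$ that contains an infinite orthogonal sequence of vectors of equal length. Then $F$ is $\Reals$, $\Complexes$, or $\Quaternions$ with the standard involution, and either the form or its negative makes $H$ a Hilbert space.
\end{theorem}

The proof of the next lemma is a variant of an argument of W.~J.~Wilbur \cite{Wil}.

\begin{lemma}\label{lem:Wilbur}
Let $W$ be a Hermitian space in characteristic $0$ such that $W\oplus W$ is orthomodular. Let $(x_n)$ and $(f_n)$ be orthogonal sequences in $W$ with $q(x_n)=q(f_n)$ for all $n$. Assume that no non-zero vector is orthogonal to all $x_n$, but that some $x\neq0$ is orthogonal to all $f_n$. Then $W$ contains an infinite orthogonal sequence of vectors of equal length.
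\end{lemma}

\begin{proof}
The subspaces $G_\pm=\{x_n\oplus(\pm f_n)\colon n\geq1\}\cc$ are orthogonal and are interchanged by $D=\id\oplus(-\id)$. Their sum is a subspace containing all $x_n\oplus0$, hence it contains $W\oplus0$. For $w\in W$, write $w\oplus0=g_++g_-$ with $g_\pm\in G_\pm$. As $D$ fixes $w\oplus0$, we have $g_-=Dg_+$. Thus $2g_\pm=w\oplus(\pm Vw)$ for a linear map $V\colon W\to W$. From $G_+\perp G_-$ we see that $V$ preserves the form, and from $0\oplus x\perp G_+$ that $x\perp V(W)$. So $x,Vx,V^2x,\dots$ is a sequence as required.
\end{proof}

\section{Keller spaces}
\label{sec:Keller}

We now specify the non-classical spaces that will occur. The definition is modelled on the complete definite spaces with the type condition studied in \cite{GrKu}.

A \emph{valuation ring} of a sfield is a subring that contains $\alpha$ or $\alpha^{-1}$ for every $\alpha\neq0$. We do not require invariance under conjugation. The non-units of such a ring form an ideal. A \emph{valuation chain} of a $\ast$-sfield $F$ of characteristic $0$ is a sequence $O_1\subseteq O_2\subseteq\cdots$ of $\ast$-closed valuation rings, all distinct from $F$, whose union is $F$. Their maximal ideals $\m_1\supseteq\m_2\supseteq\cdots$ are non-zero and $\ast$-closed, and each $\alpha\neq0$ is a unit of almost all $O_k$. Hence the $\m_k$ form a base at $0$ of a non-discrete Hausdorff ring topology. We call a subset of $F$ \emph{bounded} if it lies in some $O_k$. Sequences tending to $0$ are bounded.

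\begin{definition}
Let $F$ be a $\ast$-sfield with a valuation chain. A Hermitian space $H$ over $F$ is a \emph{Keller space} if the following hold:
\begin{itemize}
\item[(K1)] For each $k$, $q(x),q(y)\in O_k$ implies $(x,y)\in O_k$.
\item[(K2)] For each sequence $(x_n)$ of pairwise orthogonal vectors with bounded lengths, there is an $x\in H$ such that $q(x-x_1-\dots-x_n)\to0$.
\end{itemize}
In the situation of (K2) we write $x=\sum x_n$.
\end{definition}

\begin{proposition}\label{prop:Keller}
Let $H$ be a Keller space over $F$.
\begin{itemize}
\item[\rm(i)] If $q(x_n)\to0$ and the $q(y_n)$ are bounded, then $(x_n,y_n)\to0$.
\item[\rm(ii)] If the lengths of an orthogonal sequence are bounded, they tend to $0$. Every orthogonal family is at most countable.
\item[\rm(iii)] $H$ is orthomodular.
\item[\rm(iv)] Let $H$ be infinite-dimensional. Then $F$ is complete, and there are $a_n\in F$ such that $H$ is isomorphic to the space of all sequences $(\xi_n)$ with $\xi_n^*a_n\xi_n\to0$, the form being $\sum\xi_n^*a_n\eta_n$.
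\end{itemize}
\end{proposition}

\begin{proof}
Ad (i): Let $k$ be so large that $O_k$ contains all $q(y_n)$, and let $0\neq\gamma\in\m_k$. For almost all $n$ we have $q(x_n\gamma^{-1})\in O_k$ and hence $(x_n,y_n)\in\gamma^*O_k\subseteq\m_k$ by (K1).

Ad (ii): With $r_n=x-x_1-\dots-x_n$ as in (K2), part (i) gives $q(x_n)=q(r_{n-1}-r_n)\to0$. In an uncountable orthogonal family, infinitely many lengths would be units of the same $O_k$, which is thus impossible.

Ad (iii): Let $(e_n)$ be a maximal orthogonal family in a subspace $S$, and let $x_n$ be the component of $x\in H$ along $e_n$. Since $q(x-2x_n)=q(x)$, the elements $(x,x-2x_n)=q(x)-2q(x_n)$ are bounded by (K1). Hence so are the $q(x_n)$, and $y=\sum x_n$ exists. By (i), we have $y\in S\cc=S$ and $x-y\perp e_n$ for all $n$. If $x\in S$, maximality implies $x=y$. Thus each vector of $S$ is the sum of its components. Using (i) again, we conclude that $x-y\in S^\perp$ for any $x\in H$.

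Ad (iv): Let $(e_n)$ be a maximal orthogonal family in $H$ and $a_n=q(e_n)$. The description of $H$ follows from (K2), from (i) and (ii), and from the proof of (iii). Rescaling the $e_n$, we may assume $a_n\in O_1$. Any Cauchy sequence in $F$ has a subsequence whose successive differences $\delta_n$ fulfil $\delta_n^*a_n^{-1}\delta_n\in O_1$. Then $x=\sum e_n$ and $y=\sum e_na_n^{-1}\delta_n$ exist, and $\sum\delta_n$ converges to $(x,y)$ by (i).
\end{proof}

The following example is of the kind considered in \cite{Kel,GrKu}. We include the verification.

\begin{example}\label{ex:Keller}
Let $\Gamma$ be the free abelian group on $\gamma_1,\gamma_2,\dots$, an element being positive if its last non-zero coefficient is. Let $\Gamma_k$ be the convex subgroup generated by $\gamma_1,\dots,\gamma_k$, and $\Gamma_0=\{0\}$. Let $K=\Complexes((t^\Gamma))$ be the field of Hahn series, with its valuation $v$ and with coefficientwise conjugation. It is complete and Henselian. The rings
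\[ O_k=\{\alpha\colon v(\alpha)\geq\gamma\text{ for some }\gamma\in\Gamma_k\} \]
form a valuation chain, and $\m_k=\{\alpha\colon v(\alpha)>\Gamma_k\}$.

For $m\geq1$, let $E_m$ consist of the sequences $x=(x_n)_{n\geq1}$ of columns $x_n\in K^m$ such that $t^{\gamma_n}x_n^*x_n\to0$, and put $(x,y)=\sum t^{\gamma_n}x_n^*y_n$. The non-zero terms of $q(x)$ have positive leading coefficients, so $v(q(x))=\min_n v(t^{\gamma_n}x_n^*x_n)$. It follows that $E_m$ is a Hermitian space and that
\begin{equation}\label{fml:CS}
2\,v((x,y))\geq v(q(x))+v(q(y)).
\end{equation}
This implies (K1).

As $K$ is complete, a series in $E_m$ converges if the lengths of its terms tend to $0$. For (K2) it thus suffices to show that any orthogonal family whose lengths are units of $O_k$ is finite. Split each member as $y+z$, where $y$ is supported on the indices $n\leq k$ and $z$ on the others. Then $q(z)\in O_k$, and $q(z)$ is $0$ or has its value in $\gamma_n+2\Gamma$ for some $n>k$. This coset does not meet $\Gamma_k$, so $q(z)\in\m_k$. By (\ref{fml:CS}), the Gram matrix of finitely many of the vectors $y$ is modulo $\m_k$ an invertible diagonal matrix. Hence these vectors are linearly independent and the family has at most $mk$ members. So $E_m$ is a Keller space.
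\end{example}

\section{Categories of orthosets: the hypotheses}
\label{sec:hypotheses}

From now on, $\C$ is a dagger category of orthosets that contains a non-zero orthoset. The first two hypotheses are those of \cite{PaVe1}.
\begin{itemize}
\item[(H1)] $\C$ has a zero object, and any two objects have a dagger biproduct.
\item[(H2)] For each subspace $A$ of an object $X$, the orthosets $A$, $A^\perp$ and their inclusion maps $\iota_A$, $\iota_{A^\perp}$ lie in $\C$ and exhibit $X$ as a dagger biproduct.
\end{itemize}
The identity of the zero object factors through its subspace $\{0\}$. Hence the zero object is $\{0\}$ and the zero morphisms are the maps with constant value $0$. The \emph{projections} of an object $X$ are the morphisms $p_A=\iota_A\iota_A^*$, where $A$ is a subspace. A \emph{strict square root} of a dagger automorphism $f$ is a dagger automorphism $g$ such that $g^2=f$ and $g$ commutes with the same projections as $f$. Our further hypotheses are:
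\begin{itemize}
\item[(H3$^\circ$)] Every unital orthoset in $\C$ is a singleton.
\item[(H4$^\circ$)] For any non-zero $X,Y\in\C$, there is a non-zero morphism $X\to Y$.
\item[(H5$^\circ$)] Let $f$ be a dagger automorphism of an orthoset of rank $4$ such that, for all morphisms $h$, $f^2h=h$ implies $fh=h$. Then $f$ has a strict square root.
\end{itemize}
They replace the following conditions of \cite{PaVe1}:
\begin{itemize}
\item[(H3')] Non-zero morphisms between unital orthosets are invertible.
\item[(H4)] Of any two objects, one admits a dagger monomorphism into the other.
\item[(H5)] All dagger automorphisms have strict square roots.
\end{itemize}
Evidently, (H4) implies (H4$^\circ$) and (H5) implies (H5$^\circ$). Assume (H3'), and let $x$ be a proper element of a unital orthoset $X$. Then the inclusion $\{x\}\cc\to X$ is bijective and so $\{x\}^\perp=\{0\}$. Hence (H3') implies (H3$^\circ$).

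\begin{example}\label{ex:Hil}
Let $F\in\{\Reals,\Complexes,\Quaternions\}$ and let $\kappa$ be an uncountable cardinal or $\infty$, where $\infty$ exceeds all cardinals. Let $\Hil_F^\kappa$ be the dagger category of Hilbert spaces over $F$ of dimension $<\kappa$ and bounded linear maps. It clearly fulfils (H1), (H2), (H3'), and (H4).

Ad (H5$^\circ$): The premise means that $-1$ is not an eigenvalue of $f$. Then $(\id+f)(2\,\id+f+f^*)^{-1/2}$ is a strict square root of $f$.

Ad (H5): This holds if and only if $F=\Complexes$ \cite[Lemma~4.5]{PaVe1}. Indeed, over $\Complexes$ the Borel functional calculus provides the roots. Conversely, a strict square root of $-\id$ on $F^2$ preserves all lines and so is a central scalar with square $-1$.
\end{example}

\section{The functor $\L$}
\label{sec:functor}

In this section we assume (H1), (H2), (H3$^\circ$), and (H4$^\circ$). As in \cite{HeKo,LaTo,PaVe2}, vectors will be morphisms out of a fixed object, and negatives will come from the orthocomplement of the diagonal. In our setting, however, the scalars need at first not be invertible and the vectors cannot be normalised.

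\begin{lemma}\label{lem:singleton}
Let $J\in\C$ be a singleton.
\begin{itemize}
\item[\rm(i)] A non-zero morphism $f\colon J\to X$ has the kernel $\{0\}$, and $\im f$ lies in a singleton subspace of $X$.
\item[\rm(ii)] $\Hom(J,J)$ is a ring without zero divisors. In particular, each $\Hom(J,X)$ is a group.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): The only subspaces of $J$ are $\{0\}$ and $J$, so $\ker f=\{0\}$. Let $x\in J$ be proper. If $y\perp f(x)$, then $f^*(y)\perp x$, hence $f^*(y)=0$ and $y\perp\im f$. Thus $\im f\subseteq\{f(x)\}\cc$, which is a singleton by (H3$^\circ$).

Ad (ii): By (i), there are no zero divisors, and the image of the diagonal $\Delta\colon J\to J\oplus J$ lies in a singleton subspace $D$. Since $J\oplus J$ is not a singleton, $D^\perp\neq\{0\}$. So $p=p_{D^\perp}$ is non-zero, and $p\Delta=0$ as well as $\Delta^*p=0$. Hence the rows and the columns of the matrix of $p$ add up to $0$. Additive inverses being unique, this matrix is $\left(\begin{smallmatrix}h&h'\\h'&h\end{smallmatrix}\right)$, where $h+h'=0$ and $h\neq0$. Both $h^2$ and $h'^2$ are additive inverses of $hh'$, so $p^2=p$ yields $h=2h^2$. Then $(1+2h')h=2(h+h')h=0$, and we get $1+2h'=0$.
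\end{proof}

We fix a singleton $I\in\C$ and put $R=\Hom(I,I)$. By Lemma~\ref{lem:singleton}, each $\Hom(I,X)$ is a torsion-free right $R$-module.

\begin{lemma}\label{lem:Ore}
Let $u,w\colon I\to J$ be non-zero morphisms into a singleton. Then $u\alpha=w\beta$ for some non-zero $\alpha,\beta\in R$.
\end{lemma}

\begin{proof}
Let $f\colon I\oplus I\to J$ be the row $(u\;\;{-w})$. As $\im f^*$ lies in a singleton subspace, $\ker f=(\im f^*)^\perp$ is non-zero. By (H4$^\circ$) there is a non-zero morphism $I\to\ker f$, that is, a pair $(\alpha,\beta)\neq(0,0)$ with $u\alpha=w\beta$. By torsion-freeness, both entries are non-zero.
\end{proof}

In particular, $R$ is a right Ore domain. Let $F$ be its sfield of fractions, to which the involution extends uniquely. We define
\[ H_X=\Hom(I,X)\otimes_RF,\qquad (u\otimes\alpha,w\otimes\beta)=\alpha^*(u^*w)\beta,\qquad \L(f)(u\otimes\alpha)=fu\otimes\alpha. \]
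The module $\Hom(I,X)$ embeds into $H_X$, and each vector has the form $u\alpha$ with $u\in\Hom(I,X)$ and $\alpha\in F$. If $u^*u=0$, then $u(x)\perp u(x)$ for all $x$ and hence $u=0$. So $H_X$ is a Hermitian space. Moreover, $\L(f)$ is linear with the adjoint $\L(f^*)$, and $\L$ is an additive dagger functor. Consequently we may identify $H_{X\oplus Y}$ with $H_X\oplus H_Y$, and $H_I$ with $F$. As the vector $(1,\dots,1)\in F^n$ has length $n$, the characteristic of $F$ is $0$.

\begin{proposition}\label{prop:L}
\begin{itemize}
\item[\rm(i)] $\L$ is faithful.
\item[\rm(ii)] Each $H_X$ is orthomodular. Its projections are the maps $\L(p_A)$, and each of its subspaces is isomorphic to some $H_A$.
\item[\rm(iii)] $P(X)$ and $P(H_X)$ are orthoisomorphic. In particular, $X$ and $H_X$ have the same rank.
\item[\rm(iv)] Each isometry $H_X\to H_Y$ is the image under $\L$ of a dagger monomorphism.
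\end{itemize}
\end{proposition}

\begin{proof}
Ad (i): Let $\L(f)=\L(g)$ and let $x$ be a proper element of the common domain. Put $J=\{x\}\cc$ and choose a non-zero $u\colon I\to J$. Then $(f\iota_J-g\iota_J)u=0$. By Lemma~\ref{lem:singleton}(i), $f\iota_J=g\iota_J$ and so $f(x)=g(x)$.

Ad (ii): For a subspace $A$ of $X$, the image of the projection $\L(p_A)$ is $S_A=\{u\alpha\colon\im u\subseteq A\}$, and $\L(\iota_A)$ identifies it with $H_A$. Let $B\subseteq\Hom(I,X)$ and $A=\bigcap_{u\in B}(\im u)^\perp$. Since $u^*w=0$ if and only if $\im w\subseteq(\im u)^\perp$, the orthocomplement of $B$ in $H_X$ is $S_A$. Hence every subspace of $H_X$ is some $S_A$, and the assertions follow.

Ad (iii): For proper $x\in X$, the subspace $S_{\{x\}\cc}$ is $1$-dimensional by (H4$^\circ$) and Lemma~\ref{lem:Ore}. By Lemma~\ref{lem:singleton}(i), all $1$-dimensional subspaces arise in this way. Let $J=\{x\}\cc$ and $J'=\{y\}\cc$ for proper $x,y$, and let $u\colon I\to J$ and $w\colon I\to J'$ be non-zero. Then $x\perp y$ if and only if $\iota_J^*\iota_{J'}=0$. By Lemma~\ref{lem:singleton}(i), this is equivalent to $u^*\iota_J^*\iota_{J'}w=0$, that is, to $S_J\perp S_{J'}$. So $x\mapsto S_{\{x\}\cc}$ induces an orthoisomorphism.

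Ad (iv): For an isometry $V$, the matrix $\frac12\left(\begin{smallmatrix}\id&V^*\\V&VV^*\end{smallmatrix}\right)$ is a projection $\L(p)$ of $H_X\oplus H_Y$. Hence $V=\L(2\,\iota_Y^*p\,\iota_X)$, and (i) completes the proof.
\end{proof}

\begin{proposition}\label{prop:classical}
Assume that some $H_X$ contains an infinite orthogonal sequence of vectors of equal length. Then $F\in\{\Reals,\Complexes,\Quaternions\}$, and $\L$ establishes a unitary dagger equivalence of $\C$ with some $\Hil_F^\kappa$.
\end{proposition}

\begin{proof}
For any $Y\in\C$, Theorem~\ref{thm:Soler} applies to $H_X\oplus H_Y\oplus F$, and this space contains a vector of length $1$. Hence $F$ is classical and $H_Y$ is a Hilbert space. Adjointable maps between Hilbert spaces are bounded. By Proposition~\ref{prop:L}(ii), the dimensions that occur form an initial segment of the cardinals, which includes $\aleph_0$.

It remains to show fullness. Given a bounded $T\colon H_Y\to H_Z$, choose an integer $n\geq1$ such that $S=\frac2nT$ is a contraction. Using Halmos's unitary dilation \cite{Hal}, we get the projection
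\[ \frac12\begin{pmatrix}\id+(\id-S^*S)^{1/2}&S^*\\S&\id-(\id-SS^*)^{1/2}\end{pmatrix} \]
of $H_Y\oplus H_Z$. It equals $\L(p)$ for some $p$, and $T=\L(n\,\iota_Z^*p\,\iota_Y)$.
\end{proof}

\section{Square roots and types}
\label{sec:types}

We now assume (H5$^\circ$) as well. Let $N$ be the set of lengths of non-zero vectors of the spaces $H_X$. By (H1), any finitely many elements of $N$ are the lengths of an orthogonal family in some $H_X$. In particular, $N$ is closed under addition. The \emph{type} of $a\in N$ is
\[ \tau(a)=\{\alpha^*a\alpha\colon\alpha\in F\setminus\{0\}\}\subseteq N, \]
and for a vector $x\neq0$ we put $\tau(x)=\tau(q(x))$. Note that $a^{-1}\in\tau(a)$. By Proposition~\ref{prop:L}, the types correspond to the dagger isomorphism classes of singletons in $\C$.

The following lemma is the only place where (H5$^\circ$) is used.

\begin{lemma}\label{lem:exchange}
Let $x_1,x_2$ and $y_1,y_2$ be orthogonal bases of the same $2$-dimensional subspace $H$ of some $H_X$. Then, possibly after interchanging $y_1$ and $y_2$, we have $\tau(x_1)=\tau(y_1)$ and $\tau(x_2)=\tau(y_2)$.
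\end{lemma}

\begin{proof}
We may assume that $H=H_A$ for an orthoset $A$ of rank $2$, and that the four lines $\lin{x_1},\lin{x_2},\lin{y_1},\lin{y_2}$ are distinct. Let $s=2P_{\lin{x_1}}-\id$, $s'=2P_{\lin{y_1}}-\id$, and $U=s's$. Then $U$ is unitary and $sUs=U^{-1}$. If $Uz=-z$, then $P_{\lin{x_1}}z=P_{\lin{y_2}}z$. Both sides must vanish, so $z\in\lin{x_2}\cap\lin{y_1}=\{0\}$. Thus $\id+U$ is injective.

By Proposition~\ref{prop:L}, $U\oplus U=\L(f)$ for a dagger automorphism $f$ of $A\oplus A$. Since $\id-U^2=(\id+U)(\id-U)$ and $\L$ is faithful, $f$ fulfils the premise of (H5$^\circ$). Hence $U\oplus U$ has a unitary square root that leaves each subspace reducing $U\oplus U$ invariant. Among these subspaces are $H\oplus0$, $0\oplus H$, and the graph of any linear map commuting with $U$, including the identity. The root is therefore of the form $W\oplus W$, where $W$ is unitary, $W^2=U$, and $W$ commutes with all linear maps that commute with $U$.

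Put $W'=sWs$. Then $W'^2=U^{-1}$, so $W'$ commutes with $U$ and hence with $W$. Consequently $\sigma=WW'$ is an involution that commutes with $s$ and $U$, and thus with $s'$. If $\sigma\neq\pm\id$, its fixed vectors form a line invariant under $s$ and $s'$. But the invariant lines of $s$ are $\lin{x_1},\lin{x_2}$ and those of $s'$ are $\lin{y_1},\lin{y_2}$. So $\sigma=\pm\id$, that is, $W^{-1}=\pm sWs$. We obtain $WsW^{-1}=\pm W^2s=\pm s'$. Hence the unitary map $W$ carries the eigenspaces of $s$ to those of $s'$.
\end{proof}

We conclude that a plane contains vectors of at most two types, and that $\tau(a+b)\in\{\tau(a),\tau(b)\}$ for $a,b\in N$. We define
\[ a\prec b\quad\text{if}\quad\tau(a)\neq\tau(b)=\tau(a+b). \]
For $a$ and $b$ of different types, exactly one of $a\prec b$ and $b\prec a$ holds.

\begin{lemma}\label{lem:dominance}
Let $a,a',b,c\in N$ and $\alpha\in F\setminus\{0\}$.
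\begin{itemize}
\item[\rm(i)] $a\prec b$ implies $\alpha^*a\alpha\prec\alpha^*b\alpha$ and $b^{-1}\prec a^{-1}$. In particular, $1\prec a$ implies $a\prec a^2$, and $a\prec1$ implies $a^2\prec a$.
\item[\rm(ii)] If $a\prec b\prec c$ and $\tau(a)\neq\tau(c)$, then $a\prec c$.
\item[\rm(iii)] If $a\prec b$, $a'\prec b$, and $\tau(a)\neq\tau(a')$, then $a+a'\prec b$.
\item[\rm(iv)] If $a+a'\prec b$ and $\tau(b)\notin\{\tau(a),\tau(a')\}$, then $a\prec b$.
\item[\rm(v)] If $\alpha^*\alpha\prec b$, $1\prec c\prec b$, and $\alpha\neq-1$, then $(1+\alpha)^*(1+\alpha)\prec b$.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): The first claim is clear. Let $x\perp y$ have the lengths $a$ and $b$. Then $x+y$ and $xa^{-1}-yb^{-1}$ form an orthogonal basis of $\lin{x,y}$. The former has type $\tau(b)$. By Lemma~\ref{lem:exchange}, the latter has type $\tau(a)$, and its length is $a^{-1}+b^{-1}$. For the last claims, invert and then multiply by $a$ from both sides.

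Ad (ii): The type of $(a+b)+c=a+(b+c)$ lies in $\{\tau(b),\tau(c)\}\cap\{\tau(a),\tau(c)\}$ and so is $\tau(c)$. As it also lies in $\{\tau(a+c),\tau(b)\}$, we get $\tau(a+c)=\tau(c)$.

Ad (iii): The type of $a+a'+b$ lies in $\{\tau(a),\tau(b)\}\cap\{\tau(a'),\tau(b)\}$.

Ad (iv): We have $\tau(b)=\tau((a+b)+a')\in\{\tau(a+b),\tau(a')\}$.

Ad (v): Let $e,z,w$ be orthogonal with the lengths $1,c,b$, whose types are distinct. Then $w'=e\alpha+w$ has type $\tau(b)$, and by (iii) so has $w'+z$. Moreover, $z+e$ has type $\tau(c)$. The vector $y=w'+z+e$ lies in $\lin{w'+z,e}$ and in $\lin{w',z+e}$. Its type is thus in $\{\tau(b),\tau(1)\}\cap\{\tau(b),\tau(c)\}$. Since $q(y)=(1+\alpha)^*(1+\alpha)+c+b$, the claim follows from (iv).
\end{proof}

We will use parts (i) and (ii) without further mention.

\section{The non-classical case}
\label{sec:non-classical}

In this section we assume in addition that $\C$ contains an orthoset of infinite rank and that Proposition~\ref{prop:classical} does not apply. In other words,
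\begin{equation}\label{fml:finite}
\text{each type occurs only finitely often in any orthogonal family.}
\end{equation}
All vectors are taken from the spaces $H_X$. Our first task is to control infinite sums, although no topology is available yet.

\begin{lemma}\label{lem:leading}
Let $(e_n)$ be an orthogonal sequence and $0\neq x\in\{e_n\colon n\geq1\}\cc$. Then $x$ has the type of one of its non-zero components along the $e_n$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be the non-zero components and $W=\{x_1,x_2,\dots\}\cc$. The vector $x-P_Wx$ lies in $\{e_n\colon n\geq1\}\cc$ and is orthogonal to all $e_n$, so $x\in W$. If there are finitely many $x_n$, then $x$ is their sum and Lemma~\ref{lem:exchange} gives the claim.

Assume that there are infinitely many and that none has type $\tau(x)$. Put $r_0=x$ and $r_n=r_{n-1}-x_n$. Then $r_n$ is non-zero and orthogonal to $x_1,\dots,x_n$. By Lemma~\ref{lem:exchange} and induction, each $r_n$ has type $\tau(x)$, and $\lin{x_n,r_n}$ contains a vector $f_n\perp r_{n-1}$ with $q(f_n)=q(x_n)$. This vector is orthogonal to $x_1,\dots,x_{n-1}$ and hence to $r_0,\dots,r_{n-1}$. So $x,f_1,f_2,\dots$ is an orthogonal sequence in $W$. By Proposition~\ref{prop:L}(ii) and (H1), $W\oplus W$ is orthomodular. Now Lemma~\ref{lem:Wilbur} contradicts (\ref{fml:finite}).
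\end{proof}

\begin{lemma}\label{lem:sum}
Let $(e_n)_{n\geq1}$ be an orthogonal sequence with pairwise distinct types, and let $b\in N$ be such that $q(e_n)\prec b$ for all $n$. Then there is an $x\in\{e_n\colon n\geq1\}\cc$ whose component along $e_n$ is $e_n$ for each $n$.
\end{lemma}

\begin{proof}
Passing to a direct sum, we adjoin a vector $e_0$ of length $b$ that is orthogonal to the given space. By Lemma~\ref{lem:dominance}(iii) and induction, $s_n=e_0+\dots+e_n$ has type $\tau(b)$. For $n\geq1$, choose a non-zero $f_n\in\lin{s_{n-1},e_n}$ orthogonal to $s_n$. Then $\tau(f_n)=\tau(e_n)$ by Lemma~\ref{lem:exchange}, and $s_n,f_1,\dots,f_n$ is an orthogonal basis of $\lin{e_0,\dots,e_n}$.

By Lemma~\ref{lem:leading}, $e_0\notin M=\{f_n\colon n\geq1\}\cc$. So $z=e_0-P_Me_0$ is a non-zero vector in $\{e_n\colon n\geq0\}\cc$ orthogonal to all $f_n$. Its projection to $\lin{e_0,\dots,e_n}$ has the form $s_n\gamma$. Comparing components along $e_0$, we see that $\gamma$ does not depend on $n$, and $z\neq0$ implies $\gamma\neq0$. Then $x=z\gamma^{-1}-e_0$ is as required.
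\end{proof}

The next lemma is the counterpart of the type condition of \cite{GrKu}, which is thus seen to be necessary in our setting.

\begin{lemma}\label{lem:type}
Let $b,c\in N$. Of the types occurring in a given orthogonal family, only finitely many contain an $a$ with $c\prec a\prec b$.
\end{lemma}

\begin{proof}
Otherwise, rescaling yields an orthogonal sequence $(e_n)$ whose lengths $a_n$ have distinct types and fulfil $c\prec a_n\prec b$. By Ramsey's Theorem, we may assume that either $a_n\prec a_{n+1}$ for all $n$, or $a_{n+1}\prec a_n$ for all $n$. The second case reduces to the first if we replace $e_n$ by $e_na_n^{-1}$ and $b$ by $c^{-1}$.

Let $x$ be given by Lemma~\ref{lem:sum}. By Lemma~\ref{lem:leading}, $\tau(x)=\tau(e_n)$ for some $n$. But $x$ is the sum of the orthogonal vectors $e_n+e_{n+1}$ and $x-e_n-e_{n+1}$. The former has type $\tau(e_{n+1})$, and the latter has type $\tau(e_j)$ for some $j\neq n$ by Lemma~\ref{lem:leading}. This is a contradiction.
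\end{proof}

We can now construct the valuation chain. Fix an infinite orthogonal sequence. By (\ref{fml:finite}), infinitely many types occur in it. Each type other than $\tau(1)$ contains an $a$ with $1\prec a$, because types are closed under inversion. Choose $c_1,c_2,c_3\in N$ of three distinct types such that $1\prec c_i$. By Lemma~\ref{lem:type}, the sequence provides pairwise distinct types $\tau_1,\tau_2,\dots$, different from $\tau(1)$ and the $\tau(c_i)$, none of which contains a $b$ with $1\prec b\prec c_i$ for any $i$. We put
\[ N_k=\bigcup_{n\geq k}\tau_n,\qquad B_k=\{b\in N_k\colon1\prec b\}, \]
\[ O_k=\{0\}\cup\{\alpha\neq0\colon\alpha^*\alpha\prec b\text{ for all }b\in B_k\}. \]
By construction, $c_i\prec b$ for all $b\in B_1$ and $i=1,2,3$.

\begin{lemma}\label{lem:chain}
$(O_k)$ is a valuation chain of $F$. A non-zero $\alpha$ lies in $\m_k$ if and only if
\begin{equation}\label{fml:small}
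\alpha^*\alpha\prec d\prec1\quad\text{for some }d\in N_k.
\end{equation}
\end{lemma}

\begin{proof}
A non-zero $\alpha$ is in $O_k$ if and only if $\alpha^{-*}B_k\alpha^{-1}\subseteq B_k$. So $O_k$ contains $\pm1$ and is closed under multiplication. Moreover, $\alpha^{-1}\notin O_k$ means that $\alpha^*b\alpha\prec1$ for some $b\in B_k$, and with $d=\alpha^*b\alpha$ this is equivalent to (\ref{fml:small}). In this case we get successively $d\prec c_1$, $\alpha^*\alpha\prec c_1$, and $\alpha^*\alpha\prec b$ for all $b\in B_k$. Thus $O_k$ contains $\alpha$ or $\alpha^{-1}$ for each $\alpha\neq0$.

By Lemma~\ref{lem:dominance}(v) with $c=c_1$, we have $1+O_k\subseteq O_k$. For non-zero $\alpha,\beta\in O_k$ we may assume by symmetry that $\alpha^{-1}\beta\in O_k$, and then $\alpha+\beta=\alpha(1+\alpha^{-1}\beta)\in O_k$. Hence $O_k$ is a valuation ring, and (\ref{fml:small}) describes its maximal ideal.

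From (\ref{fml:small}) we get $1\prec d^{-1}\prec\alpha^{-1}\alpha^{-*}$ and so $\alpha\alpha^*\prec\alpha d^{-1}\alpha^*\prec1$. Thus $\m_k$ is $\ast$-closed, and so is $O_k$. Any $b\in B_k$ fulfils $b\prec b^2$, whence $b\notin O_k$. Clearly $O_k\subseteq O_{k+1}$. Finally, if $\alpha$ were in no $O_k$, infinitely many $\tau_n$ would contain a $b$ with $1\prec b\prec\alpha^*\alpha$, contrary to Lemma~\ref{lem:type}.
\end{proof}

We next relate the size of a length as an element of $F$ to the relation $\prec$.

\begin{lemma}\label{lem:convex}
Let $a,a'\in N$.
\begin{itemize}
\item[\rm(i)] Let $\tau(c_i)\neq\tau(a)$. Then $a\in O_k$ if and only if $a\prec\alpha^*c_i\alpha$ for some non-zero $\alpha\in O_k$.
\item[\rm(ii)] $a+a'\in O_k$ implies $a\in O_k$.
\item[\rm(iii)] If $a\in O_k$, $a'\notin O_k$, and $\tau(a)\neq\tau(a')$, then $a\prec a'$.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): Let $a\in O_k$. If $a=\alpha^*\alpha$ for some $\alpha$, then $\alpha\in O_k$, as otherwise $a^{-1}\in\m_k$. If there is no such $\alpha$, then $a\prec\alpha^*\alpha$ for $\alpha=1$ or for $\alpha=a$. In both cases, $\alpha^*\alpha\prec\alpha^*c_i\alpha$ gives $a\prec\alpha^*c_i\alpha$.

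For the converse we may assume $\alpha=1$, since $O_k$ is a $\ast$-closed ring. So let $a\prec c_i$ and suppose that $a\notin O_k$. Then $b\prec a^2$ for some $b\in B_k$. Assume first that $\tau(a)=\tau(b)$. From $a\prec c_i$ we get $a\notin B_k$. Hence $a^2\prec a\prec1$, and $a\in\m_k$ by (\ref{fml:small}), a contradiction. Assume next that $\tau(a)\neq\tau(b)$. From $b\prec a^2$ we see that $b'=ab^{-1}a$ is in $B_k$ as well. So $a\prec c_i$ implies $a\prec b$ and $a\prec b'$. But $a\prec b$ gives $b^{-1}\prec a^{-1}$ and hence $b'\prec a$, again a contradiction.

Ad (ii): Choose $i$ with $\tau(c_i)\notin\{\tau(a),\tau(a')\}$ and combine (i) with Lemma~\ref{lem:dominance}(iv).

Ad (iii): Choose $i$ in the same way and $\alpha$ according to (i). Then $a'\prec a$ would imply $a'\prec\alpha^*c_i\alpha$ and hence $a'\in O_k$.
\end{proof}

\begin{proposition}\label{prop:non-classical}
Every $H_X$ is a Keller space with respect to $(O_k)$.
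\end{proposition}

\begin{proof}
Ad (K1): Let $q(x),q(y)\in O_k$ and $\alpha=(x,y)\neq0$. In $H_X\oplus F$, the vector $x\oplus1$ has the length $a=q(x)+1\in O_k$. The component of $y\oplus0$ along it has the length $\alpha^*a^{-1}\alpha$, which is in $O_k$ by Lemma~\ref{lem:convex}(ii). If $\alpha\notin O_k$, then $a^{-1}\in\alpha^{-*}O_k\alpha^{-1}\subseteq\m_k$, which is impossible.

Ad (K2): It suffices to consider an infinite orthogonal sequence $(x_n)$ with lengths in $O_k$. Pick $b\in B_k$, so that $b\notin O_k$. By (\ref{fml:finite}), we may omit the finitely many $x_n$ of type $\tau(b)$. Adding up the $x_n$ of each type, we get an orthogonal sequence $(y_j)$ with distinct types and with lengths in $O_k$. By Lemma~\ref{lem:convex}(iii), $q(y_j)\prec b$. Let $x\in\{y_j\colon j\geq1\}\cc$ be given by Lemma~\ref{lem:sum}. If $x_n$ is a summand of $y_j$, then $x-y_j$ lies in the subspace generated by the other $y_{j'}$ and so is orthogonal to $x_n$. Hence the component of $x$ along $x_n$ is $x_n$.

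Put $r_n=x-x_1-\dots-x_n$. By Lemma~\ref{lem:leading}, $r_n$ has the type of some $x_j$ with $j>n$. Thus each type occurs only finitely often among the $r_n$. Let $q(x)\in O_l$ and $b'\in B_l$. By Lemma~\ref{lem:convex}(ii),(iii), $q(r_n)\prec b'$ for almost all $n$. Now let $h\geq1$ and $0\neq\gamma\in\m_h$. By Lemma~\ref{lem:type}, $q(r_n)\prec\gamma^*c_1\gamma$ for almost all $n$. For these $n$, Lemma~\ref{lem:convex}(i) gives $\gamma^{-*}q(r_n)\gamma^{-1}\in O_h$ and hence $q(r_n)\in\m_h$. So $q(r_n)\to0$.
\end{proof}

\section{The main theorem}
\label{sec:main}

We are ready to combine the two cases.

\begin{theorem}\label{thm:main}
Let $\C$ be a dagger category of orthosets of arbitrary rank that fulfils {\rm(H1)}, {\rm(H2)}, {\rm(H3$^\circ$)}, {\rm(H4$^\circ$)}, {\rm(H5$^\circ$)} and contains an orthoset of infinite rank. Let $F$ and $\L\colon X\mapsto H_X$ be as in Section~\ref{sec:functor}, so that $\L$ is a faithful dagger functor, every isometry between the $H_X$ is in its image, and $P(X)\cong P(H_X)$. Then exactly one of the following holds:
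\begin{itemize}
\item[\rm(A)] $F$ is $\Reals$, $\Complexes$, or $\Quaternions$, and $\L$ establishes a unitary dagger equivalence of $\C$ with $\Hil_F^\kappa$, where $\kappa$ is an uncountable cardinal or $\infty$. Here $F=\Complexes$ if and only if {\rm(H5)} holds.
\item[\rm(B)] $F$ is complete with respect to a valuation chain, every $H_X$ is a Keller space, and every orthoset in $\C$ has at most countable rank.
\end{itemize}
Moreover, {\rm(A)} is equivalent to each of the following:
\begin{itemize}
\item[\rm(a)] {\rm(H4)} holds.
\item[\rm(b)] Up to dagger isomorphism, $\C$ contains only finitely many singletons.
\item[\rm(c)] Some dagger monomorphism $X\to X$ in $\C$ is not invertible.
\end{itemize}
\end{theorem}

\begin{proof}
If some $H_X$ contains an infinite orthogonal sequence of vectors of equal length, (A) holds by Proposition~\ref{prop:classical} and Example~\ref{ex:Hil}. Otherwise (B) holds by Propositions~\ref{prop:non-classical}, \ref{prop:Keller}, and~\ref{prop:L}(iii). By Proposition~\ref{prop:Keller}(ii), a Keller space contains no such sequence, so the two cases exclude each other.

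Clearly, (A) implies (a), (b), and (c). Under (a) there is only one type and under (b) there are finitely many. Any infinite orthogonal sequence then has infinitely many members of the same type, and these can be rescaled to have equal length. Under (c), faithfulness yields an isometry $V\colon H_X\to H_X$ with $VV^*\neq\id$. For a non-zero $z\perp\im V$, the sequence $z,Vz,V^2z,\dots$ is orthogonal with constant length. So each of the three conditions implies (A).
\end{proof}

For countable rank and under (H3'), (H4), and (H5), we obtain $\Hil_\Complexes^{\aleph_1}$, which is the main theorem of \cite{PaVe1}. In case (B) we do not claim that $\L$ is full. In uncountable rank, case (B) cannot occur and no substitute for comparability is needed.

\begin{corollary}\label{cor:uncountable}
Let $\C$ be a dagger category of orthosets that fulfils {\rm(H1)}, {\rm(H2)}, {\rm(H3$^\circ$)}, {\rm(H4$^\circ$)}, {\rm(H5)} and contains an orthoset of uncountable rank. Then $\C$ is unitarily dagger equivalent to $\Hil_\Complexes^\kappa$ for some $\kappa>\aleph_1$. If the ranks in $\C$ are unbounded, it is unitarily dagger equivalent to the dagger category of all complex Hilbert spaces. With {\rm(H5$^\circ$)} in place of {\rm(H5)}, the same holds with $\Complexes$ replaced by one of $\Reals$, $\Complexes$, $\Quaternions$. \qed
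\end{corollary}

Condition (H4$^\circ$) is necessary for an equivalence with $\Hil_F^\kappa$, but it does no more than make $\C$ indecomposable. For single objects it can be omitted.

\begin{corollary}
Let $\C$ fulfil {\rm(H1)}, {\rm(H2)}, {\rm(H3$^\circ$)}, {\rm(H5)}, and let $X\in\C$ be irreducible and of uncountable rank. Then $P(X)$ is orthoisomorphic to $P(H)$ for a complex Hilbert space $H$.
\end{corollary}

\begin{proof}
Call two singletons \emph{linked} if there is a non-zero morphism between them. Lemma~\ref{lem:singleton} does not depend on (H4$^\circ$) and shows that this is an equivalence relation. It also shows that, if a morphism $Y\to Z$ does not vanish on a singleton subspace $J$, then $J$ is linked to a singleton subspace of $Z$. Hence, for each equivalence class, the orthosets all of whose singleton subspaces belong to that class form a full subcategory closed under subspaces and dagger biproducts. This subcategory fulfils (H4$^\circ$). If $x,y\in X$ are not orthogonal, $\{x\}\cc$ and $\{y\}\cc$ are linked. By irreducibility, $X$ lies in one of these subcategories, to which Theorem~\ref{thm:main} applies.
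\end{proof}

\begin{remark}
Proposition~\ref{prop:classical} does not use square roots. In \cite{PaVe1}, a basic hypothesis (H3) is considered, according to which unital orthosets have no non-trivial dagger subobjects and are mutually dagger isomorphic. It implies (H3$^\circ$) by the argument given for (H3'), it implies (H4$^\circ$), and it leaves only one type. Hence (H1)--(H3) and an object of infinite rank already yield an equivalence with some $\Hil_F^\kappa$.
\end{remark}

We finally show that Corollary~\ref{cor:uncountable} fails for countably infinite rank. Let $\mathcal K$ be the dagger category whose objects are the subspaces of the spaces $E_m$ of Example~\ref{ex:Keller} and whose morphisms are the adjointable linear maps. Reducing operators modulo convex subgroups, as we do below, is a technique familiar from the work of Keller and H.~Ochsenius \cite{KeOc}.

\begin{theorem}\label{thm:counterexample}
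$\mathcal K$ fulfils {\rm(H1)}, {\rm(H2)}, {\rm(H3')}, {\rm(H4$^\circ$)}, {\rm(H5)} and contains an orthoset of countably infinite rank. It belongs to case {\rm(B)} and does not fulfil {\rm(H4)}.
\end{theorem}

\begin{proof}
(H1) follows from $E_m\oplus E_{m'}\cong E_{m+m'}$, and (H2) from Proposition~\ref{prop:Keller}(iii). The unital objects are the $1$-dimensional spaces, whence (H3'). Maps of rank one show (H4$^\circ$). The lines in $E_1$ spanned by the standard basis vectors are pairwise non-isometric, because the cosets $\gamma_n+2\Gamma$ are distinct. So (H4) fails. It remains to prove (H5), and Theorem~\ref{thm:main} then places $\mathcal K$ in case (B).

A unitary map on a subspace $S$ of $E_m$ extends by the identity on $S^\perp$. A strict square root of the extension commutes with $P_S$ and restricts to a strict square root on $S$. So let $U$ be a unitary map on $E_m$.

\emph{Step 1: a ring of matrices.} We work in $K'=\Complexes((t^{\Gamma/2}))$, with the valuation ring $O'=\{v\geq0\}$ and its ideals $\m'_l=\{v>\Gamma_l\}$, $l\geq0$. Let $\A$ consist of the infinite matrices $(T_{jk})_{j,k\geq1}$ whose entries $T_{jk}$ are $m\times m$ matrices over $O'\cap t^{(\gamma_j-\gamma_k)/2}K$. Let $\A_l$ consist of those with all entries over $\m'_l$.

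If $j\neq k$ and $\max(j,k)>l$, then $\frac12(\gamma_j-\gamma_k)+\Gamma$ does not meet the convex subgroup $\Gamma_l/2$, and hence $T_{jk}$ is a matrix over $\m'_l$. Modulo $\A_l$, every element of $\A$ is therefore block diagonal. Its finite blocks, which we call the \emph{$l$-blocks}, are the corner $(T_{jk})_{j,k\leq l}$ and the $T_{jj}$ with $j>l$. In particular, rows and columns tend to $0$, and $\A$ is a $\ast$-ring that is Hausdorff and complete with respect to the ideals $\A_l$.

Identify $x\in E_m$ with the null sequence $(t^{\gamma_n/2}x_n)$, so that the form becomes the standard one. By the block structure, $\A$ maps these sequences to sequences of the same kind, and thus acts on $E_m$ by adjointable maps. If $T$ is a unitary map or a projection, then $v(q(Tx))\geq v(q(x))$ for all $x$. So its matrix, which determines $T$, is in $\A$.

\emph{Step 2: a cancellation property.} Modulo $\A_0$, an element of $\A$ is a sequence of complex $m\times m$ matrices. Call the element \emph{admissible} if all eigenvalues of these matrices lie in $\Pi=\{e^{i\theta}\colon0\leq\theta<\pi\}$. For admissible $W,W'$ and $Z\in\A$, we claim that
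\begin{equation}\label{fml:Sylvester}
WZ+ZW'\in\A_l\quad\text{implies}\quad Z\in\A_l.
\end{equation}
Indeed, this can be checked on each $l$-block. There, $Z\mapsto WZ+ZW'$ is an $O'$-linear map of a free module of finite rank. Its reduction modulo $\m'_0$ has eigenvalues of the form $\lambda+\mu$ with $\lambda,\mu\in\Pi$, and these are non-zero. So the map is invertible over $O'$.

\emph{Step 3: the root.} Let $V$ be an $l$-block of $U$. It is conjugate to a matrix over $K$, so its characteristic polynomial $\chi$ has coefficients in the Henselian ring $O=K\cap O'$. The reduction of $V$ modulo $\m'_0$ is a complex unitary matrix, hence the roots $\lambda$ of the reduction of $\chi$ have modulus $1$. The ring $O[\xi]/(\chi)$ is a product of Henselian local rings with residue field $\Complexes$, one for each $\lambda$, and $\xi$ has in that factor the residue $\lambda$. Thus there is a $p\in O[\xi]$ with $p^2\equiv\xi\pmod\chi$ whose reduction maps each $\lambda$ into $\Pi$. We have $p(V)^2=V$. The block diagonal matrix formed by these $p(V)$ is an admissible $W_l\in\A$ with $W_l^2-U\in\A_l$. Since
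\[ W_l(W_l-W_{l+1})+(W_l-W_{l+1})W_{l+1}=W_l^2-W_{l+1}^2\in\A_l, \]
(\ref{fml:Sylvester}) gives $W_l-W_{l+1}\in\A_l$. So the $W_l$ converge to an admissible $W\in\A$ with $W^2=U$.

Now $W^{-1}=WU^*\in\A$, and $W'=(W^{-1})^*$ is likewise an admissible square root of $U$. Applying (\ref{fml:Sylvester}) to $Z=W-W'$ for all $l$, we get $W=W'$. That is, $W$ is unitary. If a projection $P$ commutes with $U$, then $Z=WP-PW$ fulfils $WZ+ZW=UP-PU=0$, and so $Z=0$. Conversely, whatever commutes with $W$ commutes with $U$. Hence $W$ is a strict square root of $U$.
\end{proof}

\end{document}
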